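# A short proof of uniqueness for nonlocal degenerate parabolic–hyperbolic equations on bounded domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alibaud, Endal, Jakobsen and Mæhlen proved the $L^1$ contraction property for entropy solutions of $\partial_tu+\operatorname{div}f(u)=Lb(u)$ in a bounded domain with Dirichlet exterior data, where $L$ is any symmetric pure-jump Lévy operator. We give a short, self-contained proof. It uses one Kružkov argument and one inward translation, and it needs no energy estimate and no boundary trace. The same proof covers Lipschitz domains and gives a comparison principle for ordered exterior data.

## 1. Introduction

### The problem

Let $M=(0,T)\times\mathbb R^d$, $Q=(0,T)\times\Omega$, $Q^c=M\setminus Q$ and $\Gamma=(0,T)\times\partial\Omega$. We consider

$$
\partial_tu+\operatorname{div}f(u)=Lb(u)\ \text{ in }Q,\qquad u=u^c\ \text{ in }Q^c,\qquad u(0,\cdot)=u_0\ \text{ in }\Omega. \tag{1}
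$$

The operator $L$ acts in the space variable:

$$
L\phi=\int\delta_z\phi\,d\mu(z),\qquad \delta_z\phi(x)=\tfrac12\big(\phi(x+z)+\phi(x-z)\big)-\phi(x).
$$

For symmetric $\mu$ this is the usual principal value integral. We write $L^{<r}$ and $L^{\ge r}$ for the integrals over $|z|<r$ and $|z|\ge r$. We assume throughout:

- **(H1)** $\Omega\subset\mathbb R^d$ is open and bounded, with Lipschitz boundary.
- **(H2)** $f:\mathbb R\to\mathbb R^d$ and $b:\mathbb R\to\mathbb R$ are locally Lipschitz, $b$ is nondecreasing, and $b'\in BV_{\rm loc}(\mathbb R)$.
- **(H3)** $\mu\ge0$ is a symmetric Radon measure on $\mathbb R^d\setminus\{0\}$ with $\int(|z|^2\wedge1)\,d\mu<\infty$.
- **(H4)** Initial data belong to $L^\infty(\Omega)$. Exterior data are restrictions to $Q^c$ of functions in $\mathcal C=(C^2\cap L^\infty)([0,T]\times\mathbb R^d)$.

These are the hypotheses of [1], except that [1] requires a $C^2$ boundary. We also use the definition of [1]. Write $\vee=\max$, $\wedge=\min$, $\operatorname{sgn}^\pm(a)=\pm\mathbf 1_{\{\pm a>0\}}$ and $F^\pm(u,k)=\operatorname{sgn}^\pm(u-k)(f(u)-f(k))$.

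**Definition.** A function $u\in L^\infty(M)$ is an *entropy solution* of (1) if $u=u^c$ a.e. in $Q^c$ and the following holds for each sign. For all $r>0$, $k\in\mathbb R$ and $0\le\varphi\in C_c^\infty([0,T)\times\mathbb R^d)$ with $(b(u^c)-b(k))^\pm\varphi=0$ in $Q^c$,

$$
\begin{aligned}
&-\int_Q\Big((u-k)^\pm\partial_t\varphi+F^\pm(u,k)\cdot\nabla\varphi+\operatorname{sgn}^\pm(u-k)\,\varphi\,L^{\ge r}b(u)\Big)-\int_M(b(u)-b(k))^\pm L^{<r}\varphi\\
&\qquad\le\int_\Omega(u_0-k)^\pm\varphi(0,\cdot)+L_f\int_\Gamma(u^c-k)^\pm\varphi .
\end{aligned}\tag{2}
$$

Here $L_f$ is a Lipschitz constant of $f$. We shall use (2) only when the integral over $\Gamma$ vanishes.

**Theorem.** *Assume (H1)–(H4). Let $u,v$ be entropy solutions with data $(u_0,u^c)$ and $(v_0,v^c)$, and suppose $u^c\le v^c$ in $Q^c$. Then for a.e. $t\in(0,T)$,*

$$
\int_\Omega(u(t,x)-v(t,x))^+\,dx\le\int_\Omega(u_0-v_0)^+\,dx. \tag{3}
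$$

*In particular, if $u^c=v^c$, then for a.e. $t\in(0,T)$,*

$$
\int_\Omega|u(t,x)-v(t,x)|\,dx\le\int_\Omega|u_0-v_0|\,dx, \tag{4}
$$

*and (1) has at most one entropy solution.*

### Previous results

In the whole space, Kružkov's theory [3] was extended to nonlocal diffusion by Alibaud [4] and by Cifani and Jakobsen [5]. On bounded domains, uniqueness of bounded solutions is due to Otto [6] for $b=0$. For $L=\Delta$ it is due to Carrillo [7] with homogeneous data, and to Mascia, Porretta and Terracina [8] and Michel and Vovelle [9] with nonhomogeneous data.

For problem (1) on $C^2$ domains, (4) is the main theorem of Alibaud, Endal, Jakobsen and Mæhlen [1, Theorem 5.1]. To my knowledge theirs is the only earlier proof. The companion existence paper [2] reuses it.

That proof first develops a calculus for the bilinear form of $L$. Two doubling arguments then yield an energy estimate, a boundary integrability estimate, a weak trace formula and a nonlocal boundary condition. A third doubling argument, in eleven steps, follows eight boundary terms through successive limits.

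### What is new

The main contribution is the proof. It does not use the bilinear form or any of the four intermediate results just listed, and it quotes no result on entropy solutions. The extension to Lipschitz domains and the comparison principle (3) require no extra work and appear to be new as well.

The idea is as follows. Let $g$ extend the exterior datum, and split

$$(u-v)^+=(u-v\vee g)^++(u\wedge g-v)^+ .$$

The two terms are symmetric. In the first, translate $u$ into the domain by $O(\varepsilon)$ and raise $g$ by $O(\varepsilon)$. The term then vanishes near the boundary, so interior test functions $\psi_\varepsilon$ suffice. The nonlocal cost of raising $g$ is

$$\varepsilon\|L\psi_\varepsilon\|_{L^1}\le C\int\min\{|z|^2,\varepsilon\}\,d\mu(z).$$

This tends to zero for every Lévy measure, whereas the corresponding quantity for the Laplacian does not. The remaining error is a measure that does not charge $\Gamma$, and the interior Kato inequality removes it.

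Several ingredients are borrowed, although all are proved below.

- Splitting at the boundary value, shifting to one side and discarding an interior measure go back to Carrillo [7]; see also Ammar, Wittbold and Carrillo [10].
- The treatment of $L$ in the Kružkov argument follows [4, 5].
- For local equations, it is known that a maximum of subsolutions is a subsolution; see Panov [11] and Silvestre [12].
- The lifting of $g$, the integrability of $Lb(g)$, and measures like the one in Section 4 also occur in [1].

## 2. Notation and three elementary facts

Fix $u,v$ as in the Theorem and $g\in\mathcal C$ with

$$u^c\le g\le v^c\quad\text{in }Q^c. \tag{5}$$

For instance, $g$ may be an extension of $u^c$. We use bounded Borel representatives and fix $R$ with $|u|,|v|,|g|\le R-1$. A *test function* is a nonnegative element of $C_c^\infty(M)$, and $\|\cdot\|_1$ is the norm of $L^1(M)$.

For $w\in L^\infty(M)$, define the distribution $P[w]=\partial_tw+\operatorname{div}f(w)-Lb(w)$ on all of $M$ by

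$$
\langle P[w],\psi\rangle=-\int_M\big(w\,\partial_t\psi+f(w)\cdot\nabla\psi+b(w)L\psi\big).
$$

Define $P^{<r}[w]$ in the same way with $L^{<r}$ in place of $L$. Taylor's formula gives

$$\|\delta_z\psi\|_1\le\min\big\{|z|^2\|D_x^2\psi\|_1,\ 2\|\psi\|_1\big\}. \tag{6}$$

Hence $L\psi\in L^1(M)$, and $\|L^{<r}\psi\|_1\to0$ as $r\to0$. Both $P$ and $P^{<r}$ vanish on constants. They are also continuous along uniformly bounded sequences that converge in $L^1_{\rm loc}$.

For bounded $p,q$, put

$$
\begin{aligned}
K(p,q)&=P[p\vee q]-P[q]=P[p]-P[p\wedge q]\\
&=\partial_t(p-q)^++\operatorname{div}F^+(p,q)-L\big[(b(p)-b(q))^+\big].
\end{aligned}
$$

Our goal is the Kato inequality $K(u,v)\le0$ in all of $M$. We use three facts.

**(A) Splitting.** *We have $K(u,v)=K(u,v\vee g)+K(u\wedge g,v)$.*

Indeed, for $h=\mathrm{id},f,b$, we have $h(u\vee v)-h(v)=\int_{\{v<\xi<u\}}h'(\xi)\,d\xi$. Split this integral at $\xi=g$.

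**(B) Ordered functions.** *If $\psi$ is a test function and $p\le q$ a.e. on $\{\psi>0\}$, then $\langle K(p,q),\psi\rangle\le0$.*

Indeed, only zeros of $\psi$ contribute to the integral. These are minimum points, so there $\partial_t\psi=0$, $\nabla\psi=0$ and $L\psi\ge0$.

**(C) Reflection.** The map $w\mapsto-w$ sends entropy solutions to entropy solutions for $\tilde f(s)=-f(-s)$ and $\tilde b(s)=-b(-s)$, since it exchanges the two signs in (2). These nonlinearities satisfy (H2), and

$$\tilde P[-w]=-P[w],\qquad \tilde K(-q,-p)=K(p,q).$$

The substitution $(u,v,g)\mapsto(-v,-u,-g)$ preserves (5) and exchanges the two terms in (A).

## 3. The maximum of two solutions and a smooth function

In this section $G\in\mathcal C$ and $|G|\le R$. Let $\Lambda$ be the sum of the Lipschitz constants of the components of $f$ on $[-R,R]$, and set

$$S_G=|\partial_tG|+\Lambda|\nabla G|+|Lb(G)|.$$

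Note that $S_G=0$ if $G$ is constant. The first lemma says that $G$ is an entropy subsolution with source $S_G$.

**Lemma 1.**

(i) *The integral defining $Lb(G)$ converges absolutely in $L^1_{\rm loc}(M)$. Moreover, $|P[G]|\le S_G$, and $S_{G+c}\to S_G$ in $L^1_{\rm loc}(M)$ as the constant $c$ tends to $0$.*

(ii) *For all $k\in\mathbb R$ and $r>0$,*

$$P^{<r}[G\vee k]\le\mathbf 1_{\{G>k\}}L^{\ge r}b(G)+S_G\quad\text{in }\mathcal D'(M).$$

*Proof.* (i) Let $\chi$ be a test function. We claim that, uniformly for $|c|\le1$,

$$\int_M\chi\,|\delta_zb(G+c)|\le C(|z|^2\wedge1). \tag{7}$$

This is clear for $|z|\ge1$, so let $|z|<1$. By (H2), $b$ is a difference of two convex functions. It therefore suffices to prove (7) with a convex function $\beta$ in place of $b$. With $\beta'$ the right derivative, convexity gives

$$\delta_z\beta(G+c)\ge\beta'(G+c)\,\delta_zG\ge-C_0|z|^2\quad\text{on }\operatorname{supp}\chi .$$

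Hence $|\delta_z\beta(G+c)|\le\delta_z\beta(G+c)+2C_0|z|^2$ there. Moving $\delta_z$ onto $\chi$ and using (6),

$$\int_M\chi\,|\delta_z\beta(G+c)|\le\int_M\beta(G+c)\,\delta_z\chi+2C_0|z|^2\|\chi\|_1\le C|z|^2 .$$

This proves (7), and with it the absolute convergence. By Fubini's theorem, the function $Lb(G)$ agrees with the distribution $Lb(G)$, so $|P[G]|\le S_G$.

For fixed $z$, we have $\delta_zb(G+c)\to\delta_zb(G)$ uniformly as $c\to0$. By (7) and dominated convergence in $z$, it follows that $Lb(G+c)\to Lb(G)$ in $L^1_{\rm loc}$.

(ii) The functions $G\vee k$ and $f(G\vee k)$ are locally Lipschitz, and

$$\partial_t(G\vee k)+\operatorname{div}f(G\vee k)\le|\partial_tG|+\Lambda|\nabla G|\quad\text{a.e.}$$

Since $b$ is nondecreasing, $\delta_zb(G\vee k)\ge\mathbf 1_{\{G>k\}}\delta_zb(G)$ pointwise. Test this inequality and integrate over $|z|<r$. In the sense of distributions we obtain

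$$-L^{<r}b(G\vee k)\le-\mathbf 1_{\{G>k\}}L^{<r}b(G)\le\mathbf 1_{\{G>k\}}L^{\ge r}b(G)+|Lb(G)|.$$

Adding the two inequalities proves (ii). ∎

The next lemma is Kružkov's argument, applied to three functions.

**Lemma 2.** *For $i=1,2$, let $w_i$ be an entropy solution in a cylinder $Q_i=(0,T)\times\Omega_i$, with exterior datum given by $g_i\in\mathcal C$. Then*

$$P[w_1\vee w_2\vee G]\le S_G\quad\text{in the open set }\bigcap_{i=1,2}\big(Q_i\cup\{g_i<G\}\big), \tag{8}$$

$$P[w_1\wedge w_2\wedge G]\ge-S_G\quad\text{in the open set }\bigcap_{i=1,2}\big(Q_i\cup\{g_i>G\}\big). \tag{9}$$

*Proof.* By (C) it suffices to prove (8). Put $w_3=G$, $S_1=S_2=0$ and $S_3=S_G$.

*Step 1: the three entropy inequalities.* For a test function $\psi$, consider

$$
\langle P^{<r}[w_i\vee k],\psi\rangle\le\int_M\big(\mathbf 1_{\{w_i>k\}}L^{\ge r}b(w_i)+S_i\big)\psi . \tag{10}
$$

For $i=3$, this always holds, by Lemma 1. For $i=1,2$, it holds whenever

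$$g_i<k\quad\text{on the compact set }\operatorname{supp}\psi\setminus Q_i. \tag{11}$$

Indeed, $(k,\psi)$ is then admissible in (2) with the sign $+$, and the right side of (2) is zero. The integrand of the first integral in (2) vanishes a.e. outside $Q_i$, so that integral may be taken over $M$. The resulting inequality is (10).

Condition (11) persists if $k$ is slightly decreased. Applying (10) with $k_n\uparrow k$ shows that it also holds with $\mathbf 1_{\{w_i\ge k\}}$ in place of $\mathbf 1_{\{w_i>k\}}$.

*Step 2: adding them.* Let $\varphi$ be a test function supported in the open set in (8), and let $\rho_\sigma$ be a standard mollifier on $\mathbb R^{1+d}$. For points $X_i=(t_i,x_i)\in M$, set

$$
W=\max_{i=1,2,3}w_i(X_i),\qquad J_\sigma=\rho_\sigma(X_1-X_3)\,\rho_\sigma(X_2-X_3),\qquad\Phi=\varphi(X_3)J_\sigma .
$$

For small $\sigma$ we have $\Phi\in C_c^\infty(M^3)$, and every point of $\operatorname{supp}\Phi$ satisfies

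$$X_i\in Q_i\quad\text{or}\quad g_i(X_i)<G(X_3),\qquad\text{for each } i=1,2. \tag{12}$$

This is because (12) is an open condition that holds on the compact set $\{X_1=X_2=X_3\in\operatorname{supp}\varphi\}$.

Let $\theta_i=1$ if $i$ is the smallest index with $w_i(X_i)=W$, and let $\theta_i=0$ otherwise. Thus $\theta_1+\theta_2+\theta_3=1$.

Fix $i$, freeze the other two points, and take $k=\max_{j\ne i}w_j(X_j)$. As functions of $X_i$, we have $W=w_i\vee k$, and $\theta_i$ is either $\mathbf 1_{\{w_i>k\}}$ or $\mathbf 1_{\{w_i\ge k\}}$. For $i=1,2$ we have $k\ge G(X_3)$, so (12) gives (11) for $\psi=\Phi$. Apply Step 1, integrate over the frozen points, and sum over $i$:

$$
\begin{aligned}
&-\int_{M^3}\sum_i\Big(W\partial_{t_i}\Phi+f(W)\cdot\nabla_{x_i}\Phi+b(W)L^{<r}_{x_i}\Phi\Big)\\
&\qquad\le\int_{M^3}\Phi\sum_i\theta_i\,\big(L^{\ge r}b(w_i)\big)(X_i)+\int_MS_G\,\varphi .
\end{aligned}\tag{13}
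$$

*Step 3: the limit.* Let $W^z$ denote $W$ with all three space variables translated by $z$. Where $\theta_i=1$, monotonicity of $b$ gives

$$b(w_i(t_i,x_i+z))-b(w_i(t_i,x_i))\le b(W^z)-b(W).$$

The kernel $J_\sigma$ is invariant under simultaneous translations, and $\mu$ is symmetric. The first term on the right of (13) is therefore at most

$$
\int_{M^3}\Phi\int_{|z|\ge r}\big(b(W^z)-b(W)\big)\,d\mu(z)=\int_{M^3}b(W)\,(L^{\ge r}\varphi)(X_3)\,J_\sigma .
$$

The same invariance gives $\sum_i\partial_{t_i}\Phi=\partial_t\varphi(X_3)J_\sigma$ and $\sum_i\nabla_{x_i}\Phi=\nabla\varphi(X_3)J_\sigma$.

Let $r\to0$ with $\sigma$ fixed. By (6), $L^{<r}_{x_i}\Phi\to0$ in $L^1(M^3)$ and $L^{\ge r}\varphi\to L\varphi$ in $L^1(M)$. Hence

$$
-\int_{M^3}\Big(W\,\partial_t\varphi(X_3)+f(W)\cdot\nabla\varphi(X_3)+b(W)\,L\varphi(X_3)\Big)J_\sigma\le\int_MS_G\,\varphi .
$$

Now let $\sigma\to0$. By continuity of translations in $L^1_{\rm loc}$, the left side tends to $\langle P[w_1\vee w_2\vee G],\varphi\rangle$. ∎

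## 4. The Kato inequality across the boundary

We first draw two consequences from Lemma 2.

Take $G=-R$ in (8) and $G=R$ in (9), with the pairs $(u,v)$ and $(v,v)$. This gives $P[u\vee v]\le0$ and $P[v]=0$ in $Q$. Hence

$$K(u,v)\le0\quad\text{in }Q. \tag{14}$$

Next take $w_1=w_2=v$ and $G=g-c$ in (9), with $0<c\le1$. By (5), the open set in (9) is all of $M$. Letting $c\to0$ gives $P[v\wedge g]\ge-S_g$ in $M$. Thus

$$m:=P[v\wedge g]+2S_g$$

is a nonnegative distribution, and hence a Radon measure on $M$. In particular, it is finite on compact sets that meet $\Gamma$. In $Q$ we have

$$P[v\vee g]+P[v\wedge g]=P[v]+P[g]=P[g]\ge-S_g,$$

and therefore

$$S_g-P[v\vee g]\le m\quad\text{in }Q. \tag{15}$$

The following lemma is the main step.

**Lemma 3.** *Every $x_0\in\partial\Omega$ is the centre of an open ball $B$, depending only on $\Omega$ and $x_0$, such that*

$$\langle K(u,v\vee g),\varphi\rangle\le\int_Q\varphi\,dm$$

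*for all test functions $\varphi$ supported in $(0,T)\times B$.*

*Proof.* *Step 1: a cutoff.* By (H1), there are a ball $B$ centred at $x_0$ and a vector $e$ such that, for all small $\varepsilon>0$,

$$x+\varepsilon e+y\in\Omega\qquad\text{whenever }x\in\overline\Omega\cap2B\text{ and }|y|\le\varepsilon. \tag{16}$$

Here $2B$ is the concentric ball of twice the radius. Indeed, in coordinates where $\Omega=\{x_d>\gamma(x')\}$ near $x_0$, take $e=(0,\dots,0,2+\operatorname{Lip}\gamma)$.

Let $\varrho_\varepsilon$ be a standard mollifier on $\mathbb R^d$ supported in $\{|y|\le\varepsilon\}$, and put

$$\zeta_\varepsilon=\varrho_\varepsilon*\mathbf 1_{\Omega+\varepsilon e},\qquad\psi_\varepsilon=\varphi\,\zeta_\varepsilon,\qquad Q_\varepsilon=(0,T)\times(\Omega+2\varepsilon e).$$

For small $\varepsilon$, (16) gives $B\cap\operatorname{supp}\zeta_\varepsilon\subset\Omega$ and $\zeta_\varepsilon=1$ on $B\cap(\Omega+2\varepsilon e)$. Hence

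$$\psi_\varepsilon\in C_c^\infty(Q),\qquad0\le\psi_\varepsilon\le\varphi,\qquad\psi_\varepsilon=\varphi\ \text{ on }Q_\varepsilon. \tag{17}$$

The derivatives of $\zeta_\varepsilon$ of order $j=1,2$ are $O(\varepsilon^{-j})$. They vanish outside the $\varepsilon$-neighbourhood of $\partial\Omega+\varepsilon e$, which has volume $O(\varepsilon)$. Thus

$$\|\psi_\varepsilon\|_1+\|\partial_t\psi_\varepsilon\|_1+\|\nabla\psi_\varepsilon\|_1+\varepsilon\|D^2_x\psi_\varepsilon\|_1\le C.$$

By (6), (H3) and dominated convergence,

$$
\varepsilon\big(\|\partial_t\psi_\varepsilon\|_1+\|\nabla\psi_\varepsilon\|_1+\|L\psi_\varepsilon\|_1\big)\le C\varepsilon+C\int\min\{|z|^2,\varepsilon\}\,d\mu(z)\longrightarrow0. \tag{18}
$$

*Step 2: translate $u$ and raise $g$.* Set

$$u_\varepsilon(t,x)=u(t,x-2\varepsilon e),\qquad G_\varepsilon=g+A\varepsilon .$$

Choose the constant $A$ so that $g(t,x-2\varepsilon e)<G_\varepsilon(t,x)$ on $(0,T)\times B$ for all small $\varepsilon$. The function $u_\varepsilon$ is an entropy solution in $Q_\varepsilon$. By (5), its exterior datum is strictly less than $G_\varepsilon$ on $((0,T)\times B)\setminus Q_\varepsilon$.

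Together with (17), this has two consequences. First, $u_\varepsilon\le v\vee G_\varepsilon$ a.e. on $\{\varphi-\psi_\varepsilon>0\}$, so (B) applies to the test function $\varphi-\psi_\varepsilon$. Second, (8) applies to $u_\varepsilon$, $v$ and $G_\varepsilon$ with the test function $\psi_\varepsilon$. Using these in turn,

$$
\begin{aligned}
\langle K(u_\varepsilon,v\vee G_\varepsilon),\varphi\rangle
&\le\langle P[u_\varepsilon\vee v\vee G_\varepsilon]-P[v\vee G_\varepsilon],\psi_\varepsilon\rangle\\
&\le\langle S_{G_\varepsilon}-P[v\vee G_\varepsilon],\psi_\varepsilon\rangle .
\end{aligned}
$$

Replacing $G_\varepsilon$ by $g$ in the last expression changes it by $o(1)$. For the term $S_{G_\varepsilon}$, this follows from Lemma 1(i) and $0\le\psi_\varepsilon\le\varphi$. For the term $P[v\vee G_\varepsilon]$, it follows from (18), because $|v\vee G_\varepsilon-v\vee g|\le A\varepsilon$ on all of $M$ and $f,b$ are Lipschitz on $[-R,R]$.

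By (15) and (17), we conclude that

$$
\langle K(u_\varepsilon,v\vee G_\varepsilon),\varphi\rangle\le\langle S_g-P[v\vee g],\psi_\varepsilon\rangle+o(1)\le\int_Q\varphi\,dm+o(1).
$$

On the left, the test function is fixed, $u_\varepsilon\to u$ in $L^1_{\rm loc}$, and $G_\varepsilon\to g$ uniformly. Letting $\varepsilon\to0$ proves the lemma. ∎

**Proposition 4.** *$K(u,v)\le0$ in $\mathcal D'(M)$.*

*Proof.* The inequality holds in $Q$ by (14). It holds in $(0,T)\times(\mathbb R^d\setminus\overline\Omega)$ by (B) and (5). By a partition of unity, it remains to consider test functions $\varphi$ supported in $(0,T)\times B$, with $B$ as in Lemma 3.

By (C), Lemma 3 also holds for $K(u\wedge g,v)$, with another Radon measure $\tilde m\ge0$ on $M$. So (A) gives

$$\langle K(u,v),\varphi\rangle\le\int_Q\varphi\,d(m+\tilde m). \tag{19}$$

Choose $\chi_n\in C_c^\infty(\Omega)$ with $0\le\chi_n\le1$ and $\chi_n\to1$ at every point of $\Omega$. Apply (14) to $\varphi\chi_n$ and (19) to $\varphi(1-\chi_n)$, and add:

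$$\langle K(u,v),\varphi\rangle\le\int_Q\varphi\,(1-\chi_n)\,d(m+\tilde m).$$

The right side tends to zero by dominated convergence. ∎

## 5. Proof of the Theorem

Let $N(t)=\int_\Omega(u-v)^+(t,x)\,dx$. Take $\phi\in C_c^\infty(\mathbb R^d)$ with $0\le\phi\le1$ and $\phi=1$ on $\Omega$. Then $\nabla\phi=0$ and $L\phi\le0$ in $\Omega$, while $u\le v$ a.e. outside $Q$. For $0\le\alpha\in C_c^\infty((0,T))$, Proposition 4 with the test function $\alpha(t)\phi(x)$ gives

$$-\int_0^TN\alpha'\,dt\le\int_Q(b(u)-b(v))^+\,\alpha\,L\phi\le0 .$$

Hence $N$ agrees a.e. with a nonincreasing function.

It remains to identify the initial value. The argument is standard; compare [13, Chapter 2]. For $0<\tau<T$, let $\pi_\tau\in C_c^\infty((0,\tau))$ be a probability density. Let $0\le\chi\in C_c^\infty(\Omega)$ and $k\in\mathbb R$. Use $r=1$ and $\varphi(t,x)=\chi(x)\int_t^T\pi_\tau$ in (2), and add the two signs. The boundary term vanishes, and the convection and diffusion terms are $O(\tau)$. Therefore

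$$\limsup_{\tau\to0}\int_Q|u-k|\,\chi\,\pi_\tau\le\int_\Omega|u_0-k|\,\chi .$$

Since $u$ and $u_0$ are bounded, this extends by $L^1$ approximation to indicator functions $\chi$ of measurable subsets of $\Omega$. Let $s$ be a simple function on $\Omega$. Summing over its level sets and using the triangle inequality, we get

$$\limsup_{\tau\to0}\int_Q|u-u_0|\,\pi_\tau\le2\|u_0-s\|_{L^1(\Omega)} .$$

The right side can be made arbitrarily small, so $\int_Q|u-u_0|\,\pi_\tau\to0$. The same holds for $v$.

For a.e. $t$ and all $\tau<t$, monotonicity of $N$ gives

$$N(t)\le\int_0^TN\pi_\tau\le\int_\Omega(u_0-v_0)^++\int_Q\big(|u-u_0|+|v-v_0|\big)\pi_\tau .$$

Letting $\tau\to0$ proves (3). If $u^c=v^c$, exchange $u$ and $v$ and add the two inequalities to obtain (4). If also $u_0=v_0$, then $u=v$ a.e. in $M$. ∎
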